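\documentclass[12pt]{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem{exmp}[thm]{Example}
\newtheorem{ques}[thm]{Question}

\renewcommand{\a}[0]{{\mathbb A}}
\newcommand{\p}[0]{{\mathbb P}}
\newcommand{\map}[0]{\dashrightarrow}
\newcommand{\qtq}[1]{\quad\mbox{#1}\quad}
\newcommand{\sing}[0]{\operatorname{Sing}}
\newcommand{\str}[0]{\operatorname{St}}

\begin{document}

\title{Unirational cubic hypersurfaces over arbitrary fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

Extending the work of \cite{segre}, \cite{manin} and \cite{ctssd},
Koll\'ar \cite{kollar} proved that a cubic hypersurface of dimension at
least 2 with a $k$-point is unirational in two cases: if it is smooth, and
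if $k$ is perfect and the cubic is integral and not a cone. The second
statement can fail over imperfect fields. There are regular
counterexamples in characteristic 3 \cite[17]{kollar} and in
characteristic 2 \cite{os}. Some sufficient conditions are given in
\cite[13]{kollar} and, for regular surfaces, in \cite[4.28]{bt}.
This note determines the unirational cubics over every field. It also
gives the optimal bound for the degree of a parametrization of a smooth
cubic.

Throughout, $k$ is a field of characteristic $p\geq 0$ with separable
closure $k^s$. Singular means not smooth. A cubic is called a cone if it has
a $k$-point of multiplicity 3. A cone is birational to the product of
$\p^1$ and a cubic of lower dimension, so we lose nothing by excluding
cones.

\begin{thm}\label{normal.thm}
Let $k$ be any field and $X\subset \p^{n+1}$ a geometrically normal cubic
hypersurface of dimension $n\geq 2$ over $k$ which is not a cone.
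These conditions are equivalent:
\begin{enumerate}
\item $X$ is $k$-unirational.
\item $X(k)\neq\emptyset$.
\item The smooth locus of $X$ contains a $k$-point.
\end{enumerate}
If $k$ is infinite or $X$ is smooth, they are also equivalent to:
\begin{enumerate}
\item[(4)] There is a dominant map $\p^n\map X$ over $k$ of degree at
most $6$.
\end{enumerate}
The number $6$ is optimal for every $n\geq 2$ and every characteristic,
even for smooth $X$.
\end{thm}

For the remaining cubics the answer is of a different kind.

\begin{thm}\label{nonnormal.thm}
Let $X\subset \p^{n+1}$ be an integral cubic hypersurface of dimension
$n\geq 2$ with a $k$-point. Assume that $X$ is neither a cone nor
geometrically normal. If $X$ has a singular $k$-point then $X$ is rational.
Otherwise $p\in\{2,3\}$, $X$ is birational to the subgroup $G$ of a vector
group defined in (\ref{group.defn}), and these conditions are equivalent:
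\begin{enumerate}
\item $X$ is $k$-unirational.
\item Over $k^s$, the group $G$ is generated by its \emph{standard
subgroups}. These are the sections by vector subspaces on which, after
linear changes, the equations of $G$ take one of the forms
$$
\begin{array}{lll}
{\rm (A)} & z_0=\alpha^2z_0^3+\alpha z_1^3+z_2^3 & (p=3),\\
{\rm (B)} & z_0=\alpha z_0^2+z_1^2 & (p=2),\\
{\rm (C)} & z_0=\alpha z_0^2+z_2^2,\quad z_2=\alpha z_1^2+z_3^2 & (p=2),
\end{array}
$$
where the parameter $\alpha\in k^s$ is not a $p$-th power.
\end{enumerate}
\end{thm}

Both outcomes occur (\ref{group.exmp}). As a first consequence we find
exactly how far the perfectness assumption of \cite[2]{kollar} can be
relaxed. All local and global fields are allowed.

\begin{cor}\label{fields.cor}
For a field $k$ these conditions are equivalent:
\begin{enumerate}
\item Every integral cubic hypersurface of dimension at least $2$ over $k$
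which has a $k$-point and is not a cone is unirational.
\item $p\notin\{2,3\}$ or $[k:k^p]\leq p$.
\end{enumerate}
\end{cor}

\begin{cor}\label{regular.cor}
Let $X=(F=0)$ be a regular cubic hypersurface of dimension at least $2$
with a $k$-point. Let $r$ be the dimension of the span of the partial
derivatives of $F$.
\begin{enumerate}
\item $X$ is unirational iff $r\geq 3$, iff $X$ is geometrically normal.
\item $X$ is separably unirational iff $r\geq 4$.
\end{enumerate}
\end{cor}

\begin{say}[Relation to earlier work]{\ }

The method of \cite{kollar} proves that a cubic as in (\ref{normal.thm}) is
unirational once there is a smooth $k$-point from which the projection is
separable. We recall this in (\ref{first.say}--\ref{second.say}). The new
step is to produce such a point in characteristic 2. A typical case is the
surface $y_0x^2=g(y_0,y_1,y_2)$ where $g$ has indeterminate coefficients.
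Here we use the nets of quadrics by which Alexeev and Schreieder
\cite[\S 4]{as} pass from a point of degree 4 to a rational point. We have
to find a general 0-cycle of degree 4, and to show that their construction
does not return the point we started with.

Parametrizations of degree 6 are classical for smooth surfaces with a
general enough point \cite{manin}. For smooth surfaces over finite fields
they are due to \cite{knecht}. Cubics with a point for which the degree
must be even are given in \cite{cl}, and \cite{ct} has examples with an
obstruction of order 3 when $p\neq 3$. Separable unirationality of smooth
cubics with a point is in \cite[4.13]{bw}.

The groups (A--C) are known from the theory of wound unipotent groups, as
is the study of rational curves on such groups through their poles; see
\cite[VI.5]{oesterle}, \cite[10.3]{blr} and \cite{rosengarten}.
\end{say}

\begin{ques}
Does the bound (\ref{normal.thm}.4) hold for every unirational cubic? The
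proof below leaves out singular cubics over finite fields and the groups of
(\ref{nonnormal.thm}).
\end{ques}

We call $X$ (separably) unirational if there is a dominant (separable) map
$\a^m\map X$ for some $m$. By \cite[11]{kollar}, a unirational variety is
also dominated by $\a^{\dim X}$. Both properties descend from $k(t)$ to
$k$.

\begin{say}[Proof of (\ref{normal.thm}.1) $\Rightarrow$
(\ref{normal.thm}.2) $\Rightarrow$ (\ref{normal.thm}.3)]\label{easy.say}{\ }

This goes as in \cite[5]{kollar}. The first implication needs an argument
only over finite fields, where it is the lemma of \cite{nishimura}.

If an integral cubic has a $k$-point of multiplicity 2, its equation is
$x_0Q+C$ where $Q\neq 0$ and $C$ do not involve $x_0$. Such a cubic is
rational. Over any field $Q$ takes a nonzero value, and solving for $x_0$
gives a smooth $k$-point.\qed
\end{say}

\begin{defn}[The rank of a cubic]\label{rank.defn}{\ }

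Let $X=(F=0)\subset\p^{n+1}$ be a geometrically integral cubic, $n\geq 1$.
For a vector $v$ write $D_vF=\sum v_i\,\partial F/\partial x_i$. The points
with $D_vF=0$ form a linear subspace $\str X\subset\p^{n+1}$, the
\emph{strange locus}. It is defined over $k$ and it contains all triple
points of $X_{\bar k}$. Its codimension $r$ is the dimension of the span of
the partials of $F$. We call $r$ the \emph{rank} of $X$.

No nonzero quadric vanishes on $X$, so $r$ is also the dimension of the
span of the gradients $dF(a)$ for $a\in X(\bar k)$. Thus $r\geq 2$, since
otherwise $X$ would lie in its only tangent hyperplane.

Assume that $r=2$ and choose coordinates $y_0,y_1,x_1,\dots,x_n$ with
$\str X=(y_0=y_1=0)$. The exponents of the $x_j$ in $F$ are multiples of
$p$. Since $F$ is not a binary form, $p\in\{2,3\}$. If $p=2$ then
$$
F=y_0Q_0+y_1Q_1 \qtq{and} \sing X=(Q_0=Q_1=0),
\eqno{(\ref{rank.defn}.1)}
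$$
where the $Q_i$ are diagonal quadratic forms in all the variables. If $p=3$
then, modulo diagonal forms, $F\equiv cy_0^2y_1+c'y_0y_1^2$ where, say,
$c\neq 0$. This is congruent to $c(y_0-c'y_1/c)^2y_1$. So after a
coordinate change
$$
F=y_0^2y_1-\Psi \qtq{and} \sing X=X\cap (y_0=0),
\eqno{(\ref{rank.defn}.2)}
$$
where $\Psi$ is a diagonal cubic form. In neither case is $X$ geometrically
normal.

Assume next that $n\geq 2$ and $X_{\bar k}$ is a cone over a plane curve.
Then $r\leq 3$. If $r=3$ then the vertex is $\str X$, so $X$ is a cone over
$k$. Hence the cubics of (\ref{normal.thm}) satisfy the condition
$$
\mbox{$n\geq 2$, and $X_{\bar k}$ is normal and not a cone over a plane
curve.}
\eqno{(*)}
$$
Note that $(*)$ implies $r\geq 3$.
\end{defn}

The core of (\ref{normal.thm}) is the next statement. It is proved by three
constructions, in which $k$ is infinite and $X$ satisfies $(*)$.

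\begin{prop}\label{core.prop}
Let $k$ be infinite and $X$ a cubic satisfying $(*)$ which has a smooth
$k$-point $x$. Then there is a dominant map $\p^n\map X$ of degree $6$. If
$r\geq 4$, it can be chosen separable.
\end{prop}

\begin{say}[First construction: two general points]\label{first.say}{\ }

For a smooth point $a\in X(\bar k)$ let $T_a$ be the tangent hyperplane and
$C_a=X\cap T_a$. Call $a$ \emph{good} if $C_a$ is integral with a double
point at $a$ and $\dim(T_a\cap\sing X)\leq n-3$. General points are good by
(\ref{good.lem}). If $a$ is good then $C_a$ has an equation $x_0Q+C$ with
$Q,C$ coprime. So $C_a$ is rational over the field of definition of $a$,
and the lines of $X$ through $a$ form a family of dimension $n-3$.

Let $a,b$ be good points with $a\notin T_b$. The map
$\phi:C_a\times C_b\map X$ of Segre and Manin sends $(u,w)$ to the residual
point of $X$ on the line $uw$. Let $\Gamma$ be the section of $C_a$ by a
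general plane of $T_a$ through $a$. It is an integral plane cubic with a
double point at $a$. We claim that
$$
\phi:\Gamma\times C_b\map X \qtq{is dominant of degree $6$.}
$$

A general plane of $T_a$ through $a$ misses any given closed set of
dimension $\leq n-3$ not containing $a$. Thus $\Gamma$ misses $\sing X$. It
also misses all lines of $X$ through a given good point outside $T_a$. The
union of the lines of $X$ meeting $\Gamma$ is closed, so it does not
contain a general $z\in X$.

Let $h$ be an equation of $T_b$. For $u\in\Gamma$ and $z\in X$, the line
$uz$ meets $T_b$ at $w=h(z)u-h(u)z$, and
$$
F(w)=-h(u)h(z)R(u,z),\qquad R(u,z)=h(z)\,D_zF(u)-h(u)\,D_uF(z).
$$
Let $z$ be general. At the finitely many points $u\in\Gamma\cap T_b$ we
have $R(u,z)=h(z)D_zF(u)\neq 0$, since $X$ is smooth at $u$. So the quadric
$R(\,\cdot\,,z)$ cuts out a subscheme of length 6 of
$\Gamma\setminus T_b$.

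Let $W\subset\Gamma\times X$ be the subscheme where $R=0$,
$h(u)h(z)\neq 0$, $u\neq z$ and the line $uz$ is not in $X$. We have shown
that the generic fiber of $W\to X$ has length 6. On $W$ the points $u,w,z$
are distinct. Hence $(u,z)\mapsto (u,w)$ identifies $W$ with an open subset
of $\Gamma\times C_b$, the inverse being given by $\phi$. This proves the
claim.

If $X(k)$ is dense, we can choose $a,b,\Gamma$ over $k$, and then
$\Gamma\times C_b$ is rational. Separability is checked in (\ref{sep.lem}).
So (\ref{core.prop}) follows once we know that $X(k)$ is dense.
\end{say}

\begin{say}[Second construction: a point outside $\str X$]
\label{second.say}{\ }

Assume that $x\notin\str X$. Put $x=(1:0:\cdots:0)$ and write
$F=x_0^2\ell+x_0Q+C$. Then $Q^2-4\ell C\neq 0$. Indeed, if $p=2$ then
$Q=D_xF\neq 0$, and if $p\neq 2$ then $Q^2=4\ell C$ would make $\ell$ a
factor of $F$.

A general $k$-line through $x$ therefore meets $X$ in three distinct points
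$x,a,b$. Both $a$ and $b$ are good, and $a\notin T_b$. By
(\ref{first.say}), $\phi:C_a\times C_b\map X$ is dominant. If $a,b\in X(k)$
then its source is rational. Otherwise $a,b$ are conjugate over a separable
quadratic extension $k'$. Being symmetric, $\phi$ then descends to a
dominant map from the Weil restriction ${\mathfrak R}_{k'/k}C_a$, which is
rational. In both cases $X$ is unirational and $X(k)$ is dense.
\end{say}

\begin{say}[Third construction: a point of $\str X$]\label{third.say}{\ }

Assume that $x\in\str X$; this forces $p=2$. It is enough to find one
$k$-point of $X$ outside $\str X$. If it is smooth then (\ref{second.say})
applies, and otherwise it is a double point and $X$ is rational.

We first reduce to surfaces. Let $Y$ be the section of $X$ by a general
$\p^3$ through $x$. This $\p^3$ is spanned by $x$ and a general plane.
Since $r\geq 3$, it meets $\str X$ only at $x$. The surface $Y$ is smooth
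at $x$. It has a smooth plane section, so it is geometrically normal.
Take a good point $z\notin T_x$. The line $xz$ is not in $X$, so a general
$\p^3$ containing it contains no member of the $(n-3)$-dimensional family
of lines of $X$ through $z$. The corresponding section is not a cone, hence
neither is $Y_{\bar k}$. Thus $Y$ satisfies $(*)$, and we need a $k$-point
of $Y$ other than $x$.

A general $k$-line meets $Y$ in three distinct smooth points outside
$\str Y=\{x\}$. We may assume that none of them is a $k$-point. Then they
are conjugate over a separable cubic extension $K$, and $Y_K$ is
unirational by (\ref{second.say}).

Now join three conjugate points of $Y$ by a twisted cubic which is tangent
to $Y$ at $x$. It meets $Y$ in $9-3-2=4$ further points. (Residuation along
twisted cubics goes back to Cassels; see \cite[3.1]{coray}.) We show in
(\ref{four.lem}) that the resulting Galois invariant quadruples are dense.
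By (\ref{net.lem}), a general such quadruple gives a $k$-point different
from $x$. This completes the proof of (\ref{core.prop}).\qed
\end{say}

\begin{say}[Proof of (\ref{normal.thm}.3) $\Rightarrow$
(\ref{normal.thm}.1), (\ref{normal.thm}.4)]{\ }

For infinite $k$ this is (\ref{core.prop}). For finite $k$ we get
(\ref{normal.thm}.1) by applying (\ref{core.prop}) over $k(t)$. Optimality
of the bound is shown in (\ref{six.exmp}). It remains to prove
(\ref{normal.thm}.4) when $k$ is finite and $X$ is smooth.

Let $n=2$. By \cite{knecht}, over a finite field a minimal cubic surface
has a parametrization of degree 6, and a del Pezzo surface of degree 4 has
one of degree 2. Del Pezzo surfaces of degree at least 5 over a finite
field are rational \cite[IV]{manin}. This covers all cases.

Let $n\geq 3$. Choose a $k$-linear subspace $B=(u=v=0)$ of codimension 2
with $x\in B\not\subset T_x$, where $x\in X(k)$. Set $Y=X\cap(v=tu)$. This
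is a cubic over $k(t)$ with function field $k(X)$, and it is smooth at $x$.
By (\ref{core.prop}) it is enough to check $(*)$ for $Y$.

A hyperplane section of a smooth hypersurface has isolated singularities.
So $(*)$ can fail only if $n=3$ and $Y$ is geometrically a cone over a
smooth plane cubic. Let $e$ be the vertex.

If $e\in B$, it is a triple point of the plane cubic $X\cap B$. It is the
only one, since this curve is smooth at $x$. Then $e$ is defined over
$\bar k$, and so is $T_e=(v=tu)$, which is absurd.

If $e\notin B$ then $F({\mathbf y},u,tu)=C({\mathbf y}+uc)$, where
$C=F({\mathbf y},0,0)$ is smooth and $c$ is a vector over
$\overline{k(t)}$. The terms linear in $u$ give
$D_cC=F_u({\mathbf y},0,0)+tF_v({\mathbf y},0,0)$. Since $C$ has rank 3,
$c=c_0+tc_1$ with $c_0,c_1$ defined over $k$. Thus
$F=C({\mathbf y}+uc_0+vc_1)$, and $X$ is not smooth.\qed
\end{say}

\begin{lem}\label{good.lem}
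If $X$ satisfies $(*)$ then a general point of $X(\bar k)$ is good.
\end{lem}

Proof. $X_{\bar k}$ is a cone, with possibly empty vertex of dimension
$\leq n-3$, over a normal cubic of dimension $\geq 2$ without triple
points. For such a cubic, \cite[14]{kollar} says that the tangent section
at a general point is irreducible and has multiplicity 2 there. So it is
integral, and both properties pass to the cone.

An $(n-2)$-dimensional component of $\sing X$ contains a double point $s$.
Then $D_sF\neq 0$, so $s\notin T_a$ for general $a$.\qed

\begin{lem}\label{sep.lem}
In (\ref{first.say}), assume that $r\geq 4$ and that $b$ and $\Gamma$ are
general. Then $\phi:\Gamma\times C_b\map X$ is separable.
\end{lem}

Proof. Let $S_a$ be the span of the $dF(u)$ for $u\in C_a$. The cubic $C_a$
has rank at least 2, so $\dim S_a\geq 3$. The same holds for $S_b$. Set
$N=\langle dF(a),dF(b)\rangle$. Since $r\geq 4$ and $b$ is general,
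$\dim(S_a+N)\geq 4$. We can pick $w\in C_b$ with $dF(w)\notin N$, and then
$u\in C_a$ with $dF(u)\notin N+\langle dF(w)\rangle$. So the gradients at
$a,b,u,w$ are independent for general $(u,w)$. This says that the tangent
spaces $T_a\cap T_u$ of $C_a$ and $T_b\cap T_w$ of $C_b$ span $\p^{n+1}$.

Let $z=\phi(u,w)$ and choose vectors with $u+w+z=0$. The line $uw$ is
transversal to $X$. Hence the Zariski tangent spaces of $X$ at $u,w,z$ are
all identified with $\bar k^{n+2}/\langle u,w\rangle$, and $d\phi$ becomes
minus the sum. Thus $d\phi$ is surjective on $C_a\times C_b$ and has rank
$n-1$ on the second factor. It remains surjective if we replace $C_a$ by a
curve with general tangent direction at $u$. Every direction is realized by
a plane section through $a$ and $u$.\qed

\medskip

In the next two lemmas $k$ is infinite, $Y=(F=0)\subset\p^3$ is a cubic
surface satisfying $(*)$ and $x\in Y(k)$ is a smooth point. A point and a
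vector representing it are denoted by the same letter.

\begin{lem}\label{four.lem}
Assume that $Y_K$ is unirational for a separable cubic extension $K/k$. Let
$U\subset Y_{\bar k}^4$ be open and dense. Then there are vectors
$P_1,\dots,P_4$ over $k^s$, permuted by the Galois group, which give a
point of $U$.
\end{lem}

Proof. Let $h$ be an equation of $T_x$. Consider the affine space
${\mathcal A}$ of vector valued polynomials
$$
\gamma(s)=xs^3+\gamma_2s^2+\gamma_1s+\gamma_0 \qtq{with} h(\gamma_2)=0.
$$
Then $\deg F(\gamma)\leq 7$, with equality for general $\gamma_1$. For
fixed $\theta$, the pair $(\gamma(\theta),\gamma'(\theta))$ is arbitrary.
So it is a codimension 2 condition that $\theta$ be a double root of
$F(\gamma)$, or a common root of $F(\gamma)$ and $h(\gamma)$. Hence there
is a dense open ${\mathcal A}^0\subset{\mathcal A}$ where $F(\gamma)$ has 7
distinct roots, none of them a root of $h(\gamma)$.

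First we find $\gamma\in{\mathcal A}^0(\bar k)$ such that four of the roots
give a point of $U$. Take a general $(P_1,\dots,P_4)\in U$, scaled so that
$x=\sum P_i$. For distinct $\theta_1,\dots,\theta_4$ set
$$
\gamma(s)=\sum_i P_i\prod_{j\neq i}(s-\theta_j).
$$
This curve passes through the $P_i$. It is in ${\mathcal A}$ iff
$\sum_{j\geq 2} h(P_j)(\theta_j-\theta_1)=0$. All $h(P_i)$ are nonzero and
their sum is 0, so a general solution has distinct $\theta_i$. The root
$\theta_1$ of $F(\gamma)$ is simple unless
$\sum_{j\geq 2}D_{P_j}F(P_1)/(\theta_j-\theta_1)=0$. In the coordinates
$\theta_j-\theta_1$ this is an irreducible conic, so it does not contain
the line of solutions. Thus we can arrange that $F(\gamma)\neq 0$. Near
such a $\gamma$ the scheme of roots is flat over ${\mathcal A}$. So we can
move $\gamma$, together with the four roots, into ${\mathcal A}^0$ while
staying in $U$.

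Next we describe $\gamma$ by its other three roots. Let $I$ be the
irreducible variety of all $(\tau_i,R_i,c_i)_{i=1,2,3}$, where the $\tau_i$
are distinct scalars, $R_i\in Y\setminus T_x$ is normalized by $h(R_i)=1$,
and $c_1+c_2+c_3=0$. To a point of $I$ associate
$$
\gamma(s)=x\prod_j(s-\tau_j)+\sum_i c_iR_i\prod_{j\neq i}(s-\tau_j)
\in{\mathcal A}.
$$
The $\tau_i$ are roots of $F(\gamma)$. By interpolation, every
$\gamma\in{\mathcal A}^0$ with three chosen roots arises this way. Let
$I^0\subset I$ be the set where $\gamma\in{\mathcal A}^0$ and the remaining
four roots, in some order, give a point of $U$. It is open, and we have
seen that it is not empty.

Since ${\mathfrak R}_{K/k}Y_K$ is unirational, its $k$-points are dense.
Hence $I^0$ contains a point formed by the three conjugates of some
$(\tau,R,c)$, where $\tau\in K$, $R\in Y(K)$ and $c\in K$ has trace 0. The
corresponding $\gamma$ is defined over $k$. Its values at the remaining
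four roots are the required vectors.\qed

\begin{lem}\label{net.lem}
There is a dense open $U\subset Y_{\bar k}^4$ with the following property.
If vectors $P_1,\dots,P_4$ over $k^s$ are permuted by the Galois group and
give a point of $U$, then $Y$ has a $k$-point different from $x$.
\end{lem}

Proof. We define $U$ by the generality conditions imposed along the way.
Take the $P_i$ as a basis, with coordinates $z_i$. Let $a_{ij}$ be the
coefficient of $z_i^2z_j$ in $F$, for $i\neq j$. The tangent plane at $P_i$
is $(\sum_j a_{ij}z_j=0)$, so we may assume that all $a_{ij}\neq 0$.

We recall the construction of \cite[\S 4]{as}. Let $S$ be the vector space
of alternating $4\times 4$ matrices $v$ such that
$\sum_{j\neq i}a_{ij}v_{ij}=0$ for every $i$. View the $i$-th row of $v$ as
a tangent vector at $P_i$. Let $N_v$ and $J_v$ be the spaces of quadratic
and cubic forms which vanish at the $P_i$ and along these four vectors.
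Then $F\in J_v$, and $\dim J_v=12$ if no row is zero. Setting
$q_{ji}=q_{ij}$, we have
$$
N_v=\Bigl\{\sum_{i<j}q_{ij}z_iz_j\ :\ \sum_{j\neq i}q_{ij}v_{ij}=0
\mbox{ for every } i\Bigr\}.
$$
The four conditions add up to zero, so $\dim N_v\geq 3$.

Call $v\in S$ \emph{admissible} if
\begin{enumerate}
\item no row of $v$ is zero and $N_v$ has a basis $Q_1,Q_2,Q_3$,
\item the 12 forms $z_iQ_j$ are independent, so that
$F=l_1Q_1+l_2Q_2+l_3Q_3$ for unique linear forms $l_j$, and
\item $(l_1=l_2=l_3=0)$ is a single point, different from $x$.
\end{enumerate}
These are open conditions. The Galois group acts semilinearly on $S$ by
$(\sigma v)_{\sigma i,\sigma j}=\sigma(v_{ij})$, and the invariant matrices
are dense since $k$ is infinite. If $v$ is invariant and admissible, then
the $Q_j$ can be chosen over $k$. The $l_j$ are then also defined over $k$,
and (3) gives the required point of $Y$. So it is enough to exhibit one
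admissible $v$ over $\bar k$.

For $i=1,2$ let $E_i$ be the section of $Y$ by the plane $P_iP_3P_4$, and
$H$ the class of a line on it. We may assume that $E_i$ is smooth. Set
$$
\delta_i=a_{i4}a_{43}a_{3i}-a_{i3}a_{34}a_{4i}.
$$
If $\delta_i=0$ then some conic is tangent to $E_i$ at $P_i,P_3,P_4$, so
$2(P_i+P_3+P_4)\sim 2H$. Thus we may assume that
$\delta_1\delta_2\neq 0$. Define $R_i\in E_i$ by
$$
R_i\sim 2P_i+P_3+P_4-H.
$$
As $P_i$ runs through $E_i$, so does $R_i$. Hence, for general
$P_1,\dots,P_4$, the pair $(R_1,R_2)$ is a general point of $Y\times Y$. We
may therefore assume that $R_1\neq R_2$, and that the line $R_1R_2$ is not
in $Y$ and does not contain $x$.

Put $c_1=\delta_2$, $c_2=-\delta_1$ and
$$
v_{12}=0,\qquad v_{i3}=c_ia_{i4},\qquad v_{i4}=-c_ia_{i3}\qquad (i=1,2).
$$
The first two equations of $S$ hold. The other two read
\begin{align*}
a_{34}v_{34}&=c_1a_{31}a_{14}+c_2a_{32}a_{24},\\
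a_{43}v_{34}&=c_1a_{41}a_{13}+c_2a_{42}a_{23}.
\end{align*}
They have a common solution $v_{34}$ since $c_1\delta_1+c_2\delta_2=0$.
Write $m_i=a_{i3}z_3+a_{i4}z_4$. Solving the equations of $N_v$, we get the
basis
$$
Q_1=z_1z_2,\qquad Q_2=z_1m_1+\lambda z_2m_2,\qquad Q_3=z_3z_4+\mu z_2m_2,
$$
where $\lambda=-a_{13}v_{13}/(a_{23}v_{23})\neq 0$ and
$\mu=v_{34}/(a_{23}v_{23})$. Thus (1) holds.

The quadric $(Q_1=0)$ is the union of the planes of $E_1$ and $E_2$. On the
plane of $E_i$, the forms $Q_2,Q_3$ span the pencil
$\langle z_im_i,z_3z_4\rangle$. Its base scheme is the divisor
$2P_i+P_3+P_4$ of $E_i$. In particular $Q_1,Q_2,Q_3$ is a regular sequence.
So it has no linear syzygies, which gives (2).

The equation of $E_i$ in its plane is $l_2Q_2+l_3Q_3$. Since $E_i$ is
irreducible, $l_2,l_3$ are independent there and vanish at one point
$R'_i\in E_i$. On $E_i$ we have $Q_2/Q_3=-l_3/l_2$. Comparing the moving
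parts of the two pencils gives
$$
2H-(2P_i+P_3+P_4)\sim H-R'_i,
$$
so $R'_i=R_i$. Therefore $(l_2=l_3=0)$ is the line $R_1R_2$. This line is
not in $Y$, so $l_1$ has a single zero on it. This zero is not $x$, proving
(3).\qed

\medskip

We now turn to cubics which are not geometrically normal.

\begin{lem}\label{rank2.lem}
Let $X$ be as in (\ref{nonnormal.thm}), with no singular $k$-point. Then
$X$ is geometrically integral of rank $2$.
\end{lem}

Proof. $X$ is integral with a smooth $k$-point, hence geometrically
integral. A general plane section of $X_{\bar k}$ is an integral cubic, so
it has at most one singular point. Thus the $(n-1)$-dimensional part of
$\sing X_{\bar k}$ is a linear space $\Pi=(u=v=0)$. Over $\bar k$ we can
write $F=c(u,v)+\sum z_iq_i(u,v)$ with $q_i$ quadratic.

Suppose that the binary form $\sum z_iq_i$ has nonzero discriminant for
general ${\mathbf z}$. Then $\partial F/\partial u$ and
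$\partial F/\partial v$ generate the ideal of $\Pi$ at its generic point.
So the singular scheme of $X$, which is defined over $k$, is generically
smooth along $\Pi$. Hence $\Pi$ is defined over $k$ and contains singular
$k$-points, a contradiction.

Thus every linear combination of the $q_i$ is a square. If $p=2$ then
$F\in(u^2,v^2)$, and all partials lie in $\langle u^2,v^2\rangle$. If
$p\neq 2$ then the $q_i$ are proportional, so $X_{\bar k}$ is a cone over a
plane curve. Since $X$ is not a cone, $r=2$ by (\ref{rank.defn}).\qed

\begin{defn}[The group of a cubic of rank 2]\label{group.defn}{\ }

Let $X$ be as in (\ref{rank2.lem}). We define $k$-vector spaces $E,M$, a
linear surjection $L:E\to M$ and an injective $p$-linear map $\Phi:E\to M$.
(That is, $\Phi$ is additive and $\Phi(ce)=c^p\Phi(e)$.) The equations
$$
G=(L=\Phi)
$$
then define a smooth subgroup of the vector group of $E$.

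Let $p=3$ and use (\ref{rank.defn}.2). The smooth locus of $X$ is the
affine hypersurface $y_1=\Psi(1,y_1,{\mathbf x})$. Moving a $k$-point to
the origin, it becomes $G$, where
$$
\dim E=n+1,\quad \dim M=1,\quad L=y_1,\quad \Phi=\Psi(0,y_1,{\mathbf x}).
$$

Let $p=2$ and use (\ref{rank.defn}.1). We set
$$
\dim E=n+2,\quad \dim M=2,\quad L=(y_0,y_1),\quad \Phi=(Q_1,Q_0).
$$

In both cases a nontrivial zero of $\Phi$ would be a singular $k$-point, so
$\Phi$ is injective. It stays injective over $k^s$, since $k$ and
$(k^s)^p$ are linearly disjoint over $k^p$.

For $p=2$ we still have to compare $G$ with $X$. A vector $z$ representing
a point of $X\setminus(\str X\cup\sing X)$ satisfies $\Phi(z)=\rho L(z)$
for a unique $\rho\neq 0$. Then $z/\rho$ is its only nonzero multiple in
$G$. So this open subset of $X$ is isomorphic to $G\setminus(L=0)$. The
complement $(L=\Phi=0)$ has dimension less than $n$. Hence $G$ is connected
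and birational to $X$.
\end{defn}

In the next two lemmas $k$ is separably closed, $p\in\{2,3\}$, $L:E\to M$
is linear, $\Phi:E\to M$ is injective and $p$-linear, and $G=(L=\Phi)$. We
assume that $\dim M=1$, or that $p=2$ and $\dim M=2$.

\begin{lem}\label{alpha.lem}
Assume that $L(E)=M$, that $\Phi(E)$ spans $M$, and that
$\alpha\Phi(E)\subset\Phi(E)$ for some $\alpha\notin k^p$. Set
$\beta=\alpha^{1/p}$ and $k'=k(\beta)$. Make $E$ a $k'$-vector space by the
rule $\Phi(ce)=c^p\Phi(e)$. Then one of the following holds.
\begin{enumerate}
\item Every point of $G(k)$ is a sum of $k$-points of standard subgroups of
type {\rm (A)} or {\rm (B)} with parameter $\alpha$.
\item $p=2$, and $M$ is a $1$-dimensional $k'$-vector space for which $L$
is $k'$-linear. Thus $L=\Phi$ defines a $k'$-group $G'$ with
$G'(k')=G(k)$. A subspace which cuts out a subgroup of $G'$ of type
{\rm (B)} with parameter $\beta$ cuts out a subgroup of $G$ of type
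{\rm (C)}.
\end{enumerate}
\end{lem}

Proof. Consider the nonzero map
$$
\Lambda:E\to M\otimes_kk',\qquad
\Lambda(e)=\sum_{i=0}^{p-1}L(\beta^{p-1-i}e)\otimes\beta^i.
$$
It commutes with $\beta$, so it is $k'$-linear.

Assume first that $\Lambda$ is surjective and let $0\neq z\in G(k)$. Then
$L(z)=\Phi(z)\neq 0$, so $\Lambda(z)\neq 0$. There is a $k'$-subspace
$W\ni z$ such that $\Lambda|_W$ is bijective and $\Phi(W)$ spans $M$. If
$\dim M=1$, take $W=k'z$. If $\dim M=2$, add a vector outside the two
proper subspaces $\Lambda^{-1}(k'\Lambda(z))$ and $\Phi^{-1}(k\Phi(z))$.

Now $\Lambda^{-1}\Phi$ is a $p$-linear self-map of $W$ whose image spans
$W$. The field $k'$ is separably closed and the Lang map of the general
linear group is \'etale and surjective. So $W$ has a basis of fixed
vectors. For such a vector $e$, the equation $\Lambda(e)=\Phi(e)\otimes 1$
says that $L(\beta^{p-1}e)=\Phi(e)$ and $L(\beta^ie)=0$ for $i<p-1$. Hence
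for $w=\sum z_i\beta^{p-1-i}e$ we get
$$
L(w)=z_0\,\Phi(e)\qtq{and}
\Phi(w)=\Bigl(\sum_i\alpha^{p-1-i}z_i^p\Bigr)\Phi(e).
$$
So $k'e$ cuts out a standard subgroup of type (A) or (B). The images under
$\Phi$ of the basis vectors are independent. Therefore each component of
$z$ lies in $G$, and (1) holds.

Assume next that $\Lambda$ is not surjective. Then $p=2$, $\dim M=2$ and
$\ker\Lambda$ has codimension 2 over $k$. It is contained in $\ker L$, so
the two are equal. Thus $M=E/\ker L$ is a $k'$-vector space of dimension 1.
Finally, the substitution $Z_0=z_2+\beta z_0$, $Z_1=z_3+\beta z_1$ turns
$Z_0=\beta Z_0^2+Z_1^2$ into (C).\qed

\begin{lem}\label{curves.lem}
Let $f\in G(k(s))$. Then $f$ is regular at $\infty$. If $c\in k$ is not a
pole, then $f(c)-f(\infty)$ is a sum of $k$-points of standard subgroups.
\end{lem}

Proof. Write $f$ as the sum of its polynomial part and its principal parts
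at the monic irreducible polynomials $\pi$. Both $L$ and $\Phi$ respect
this decomposition, so each part is in $G(k(s))$. Since $\Phi$ is
injective, it multiplies degrees by $p$. So the polynomial part is
constant.

Thus we may assume that $f=h/\pi^m$, where $\pi\nmid h$ and
$\deg h<m\deg\pi$. Then
$$
\Phi(h)=\pi^{(p-1)m}L(h).
$$
Let $h_0\neq 0$ be the remainder of $h$ modulo $\pi$. Then
$\Phi(h_0)\neq 0$ is the remainder of $\Phi(h)$ modulo $\pi^p$. So
$(p-1)m<p$, that is, $m=1$. The displayed equation also excludes
$\deg\pi=1$, since $h$ would then be constant. As $k$ is separably closed,
$\pi=s^q-\alpha$ where $q\geq p$ is a power of $p$ and $\alpha\notin k^p$.

Write $h=\sum_{j<q}e_js^j$. Since $\pi^{p-1}=\sum_i\alpha^{p-1-i}s^{qi}$,
comparing coefficients gives $L(e_j)=0$ for $p\nmid j$, and
$$
\Phi(e_{j+iq/p})=\alpha^{p-1-i}L(e_{pj})
\qtq{for} 0\leq j<q/p,\quad 0\leq i<p.
$$
Replace $E$ by the span of the $e_j$, and $M$ by its image under $L$. These
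formulas show that the assumptions of (\ref{alpha.lem}) hold. In case
(\ref{alpha.lem}.1) we are done. This is always the case if $\dim M=1$.

In case (\ref{alpha.lem}.2) we have $q\geq 4$, because $\dim_kM\leq q/2$.
View $f$ as a point of $G'(k'(s))$. It vanishes at $\infty$ and its only
pole is at $s^{q/2}-\beta$, which is irreducible over $k'$. Since
$\dim_{k'}M=1$, the argument just given writes $f(c)$ as a sum of points of
subgroups of $G'$ of type (B) with parameter $\beta$. These give subgroups
of $G$ of type (C).\qed

\begin{say}[Proof of (\ref{nonnormal.thm})]{\ }

By (\ref{easy.say}), (\ref{rank2.lem}) and (\ref{group.defn}), only the
equivalence remains to be proved, and we may replace $X$ by $G$.

The standard subgroups are unirational. Indeed, over $\bar k$ the groups
(A), (B), (C) are affine spaces of dimension $2,1,2$. They contain the
curve $z_i=s^i/(s^q-\alpha)$ with $q=3,2,4$, which passes through 0 at
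$s=\infty$. In cases (A) and (C) its tangent direction is $(0,1,2s)$ and
$(0,1,0,s^2)$. This is not constant, so the curve is not a subgroup. Thus
in all three cases the curve generates the group.

Let $G_0\subset G_{k^s}$ be generated by the standard subgroups. For
dimension reasons it is the sum of finitely many of them, so it is
unirational. If $G_0=G_{k^s}$ then $G_K$ is unirational for a finite
separable extension $K/k$. The trace ${\mathfrak R}_{K/k}G_K\to G$ is
surjective, so $G$ is unirational over $k$.

Conversely, let $g:\a^m\map G$ be dominant and let $u,u'$ be $k^s$-points
of its domain. Applying (\ref{curves.lem}) to the line through them, we get
$g(u)-g(u')\in G_0$. These differences are dense, so $G_0=G_{k^s}$.\qed
\end{say}

\begin{say}[Proof of (\ref{regular.cor})]{\ }

Replacing $k$ by $k(t)$, we may assume that $k$ is infinite. A regular
cubic is integral and its $k$-points are smooth. By (\ref{rank.defn}) and
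(\ref{rank2.lem}), $X$ is geometrically normal iff $r\geq 3$. The positive
assertions now follow from (\ref{core.prop}).

For the converses, note that every $k$-morphism $\gamma:\p^1\to X$ lands in
the smooth locus. Indeed, $X\times\p^1$ is regular, and a local parameter
at a closed point $c\in\p^1$ restricts to a local parameter on the graph.
So the fiber $X_{k(c)}$ is regular at the rational point $\gamma(c)$, hence
smooth there.

Let $r=2$. If $p=3$ then the smooth locus is affine, so $\gamma$ is
constant. If $p=2$, let $d$ be the degree of $\gamma$ and assume that its
image is not in $\str X$. By (\ref{rank.defn}.1), the map
$(Q_1:Q_0)\circ\gamma$ has degree $2d$. It equals $(y_0:y_1)\circ\gamma$,
which has degree at most $d$. Hence $d=0$. In both cases $X$ is not
unirational.

Let $r=3$. We use differential forms, in the spirit of \cite{kollar95}.
Write $\str X=(y_0=y_1=y_2=0)$ and $F_i=\partial F/\partial y_i$. The
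relations $\sum y_iF_i=0$ and $\sum F_i\,dy_i=0$ show that
$$
\omega=\frac{y_1dy_2-y_2dy_1}{F_0}=\frac{y_2dy_0-y_0dy_2}{F_1}
=\frac{y_0dy_1-y_1dy_0}{F_2}
$$
is a regular 1-form on the smooth locus of $X$. It is nonzero, since in the
chart $y_0=1$ the forms $dy_1,dy_2$ cannot both vanish on a hyperplane. Now
$\gamma^*\omega=0$ for every $\gamma$. So if $g:\a^m\map X$ is dominant,
then $g^*\omega$ vanishes along general $k$-lines. Thus $g^*\omega=0$ and
$g$ is inseparable.\qed
\end{say}

\begin{say}[Proof of (\ref{fields.cor})]{\ }

Assume (\ref{fields.cor}.2). By the two theorems we only need to check
(\ref{nonnormal.thm}.2), so we may assume that $k=k^s$. The $k^p$-subspace
$\Phi(E)\subset M$ has dimension $n+\dim_k M$. Hence
$$
2\leq n\leq([k:k^p]-1)\dim_k M\leq (p-1)\dim_kM=2.
$$
So $k$ is imperfect and $\Phi$ is bijective. Thus (\ref{alpha.lem}) applies
to any $\alpha\notin k^p$. In case (\ref{alpha.lem}.2) we apply it once
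more, to $G'$ and $\beta$. In either case every point of $G(k)$ is a sum of
points of standard subgroups.

If (\ref{fields.cor}.2) fails then $k$ has two $p$-independent elements
$t_1,t_2$. We use the surfaces of \cite[17]{kollar} and \cite[\S 4]{os}:
\begin{align*}
y_0^2y_1&=y_1^3+t_1x_1^3+t_2x_2^3 &&(p=3),\\
y_0(y_0^2+t_1x_1^2)&=y_1(y_1^2+t_2x_2^2) &&(p=2).
\end{align*}
They are regular by the Jacobian criterion, applied with the partials and
with derivations of $k$ dual to $t_1,t_2$. They have $k$-points and rank 2,
so they are not unirational by (\ref{regular.cor}).\qed
\end{say}

\begin{exmp}\label{group.exmp}
Let $k=k^s$ have characteristic 3 and let $\alpha,t$ be $3$-independent.
The cubic threefold
$$
z_0=\alpha^2z_0^3+\alpha z_1^3+z_2^3+tz_3^3
$$
contains the unirational surface $(z_3=0)$, but it is not unirational.
Indeed, let $W$ cut out a standard subgroup with parameter $\alpha'$. Then
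$\Phi(W)$ is a line over the field $k^3(\alpha')$. It lies in
$k^3(\alpha)+k^3t$, so it contains two $k^3$-independent elements of
$k^3(\alpha)$. Their ratio generates both fields. Hence
$\Phi(W)=k^3(\alpha)$ and $W=(z_3=0)$.

If we add $t\alpha z_4^3+t\alpha^2z_5^3$ to the right hand side, we get a
cubic fivefold which is unirational by (\ref{alpha.lem}).
\end{exmp}

\begin{exmp}\label{six.exmp}
Let $k_0$ be any field, $n\geq 2$ and $k=k_0(a_0,\dots,a_{n+1})$ with the
$a_i$ independent variables. The forms
$$
A=\sum a_iz_i^3-(a_0+a_1)z_0^2z_1,\qquad
Q=\sum a_iz_i^2-(a_0+a_1)z_0z_1
$$
vanish at $o=(1:1:0:\cdots:0)\in\p^{n+1}$. Let $B$ be a general cubic form
over $k(t)$ vanishing at $o$. Then
$$
X=\bigl((1-t^2)(z_0z_1z_2+tA)+t^2z_0Q+t^2(t-1)B=0\bigr)
$$
is a smooth cubic over $k(t)$ with the rational point $o$. The degree $d$
of every dominant map $\p^n\map X$ is divisible by 6.

Proof. For $\ell=2,3$, every closed point of $(\sum a_iz_i^{\ell}=0)$ has
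degree divisible by $\ell$. Indeed, over an extension of
$k_0((a_0))\cdots((a_{n+1}))$ of degree prime to $\ell$, the nonzero terms
have distinct valuations. So all closed points of $(A=z_0z_1=0)$ have
degree divisible by 3, and all closed points of $(Q=z_0=0)$ have even
degree.

Over any extension of $k(t)$, the classes of degree 0 in $CH_0(X)$ are
killed by $d$. To see this, move a cycle into general position. Then $d$
times it is the image, under the graph of the map, of a cycle of degree 0
on $\p^n$.

We detect nonzero classes as follows. Take a flat projective model of $X$
over a discrete valuation ring with residue field $k$. Let $\Delta$ be a
Cartier divisor supported on the special fiber. Assume that $\ell$ divides
$\Delta\cdot C$ for every curve $C$ in this fiber. Then
$Z\mapsto\Delta\cdot\bar Z$ modulo $\ell$ is well defined on $CH_0$ of the
generic fiber. Indeed, the closure of a principal divisor on a curve
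differs from a principal divisor on the closure of the curve by a
combination of such curves $C$.

Over $k[[t]]$ the equation of $X$ is $z_0z_1z_2+t\tilde A$, where
$\tilde A\equiv A$ modulo $t$. Blow up the ideals $(z_0,t)$ and $(z_1,t)$
to get Cartier divisors $\Delta_0,\Delta_1$. Where $\tilde A\neq 0$ we have
$(z_i,t)=(z_i)$. So the effective divisor $(z_i=0)-\Delta_i$ meets the
special fiber only over $(A=z_i=0)$. Its degree on every $C$ is therefore
divisible by 3, whether or not $C$ lies in its support. Thus
$\Delta=\Delta_0-\Delta_1$ has the required property for $\ell=3$. By
Hensel's lemma there is a section $P$ which reduces to a point with $z_0=0$
and $z_1z_2\neq 0$. Then $\Delta\cdot P=1$ and $\Delta\cdot o=0$. Hence
$3\mid d$.

Over $k[[t-1]]$ the special fiber is $(z_0Q=0)$. Blow up $(z_0,t-1)$ to get
$\Delta$, and set $\Delta'=(t=1)-\Delta$. These are effective divisors
lying over $(z_0=0)$ and $(Q=0)$, and $\Delta\cdot C=-\Delta'\cdot C$. If
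$C$ lies over $(Q=0)$ we compute with $\Delta$, and if $C$ lies over
$(z_0=0)$ we compute with $\Delta'$. Only points over $(Q=z_0=0)$
contribute, so the result is even. Take a section $P$ which reduces to a
$k$-point of $(z_0=0)$. Again $\Delta\cdot P=1$ and $\Delta\cdot o=0$.
Hence $2\mid d$.\qed
\end{exmp}

\end{document}
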